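\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Prescribing positive Gaussian curvature on open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation
$$-\Delta u=Ke^{2u}\quad\text{on }\R^2$$
has a solution whenever $K$ is smooth and positive outside a compact set. No growth, decay or symmetry is assumed. The same holds on every open Riemann surface, and the solutions obey a Runge approximation theorem.
\end{abstract}

\section{Introduction}

The subject of this paper is the solvability of
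\begin{equation}\label{plane}
-\Delta u=Ke^{2u}\quad\text{on }\R^2
\end{equation}
for a given smooth function $K$. More generally, let $\Sigma$ be an open (connected and non-compact) Riemann surface, with a smooth conformal metric $g_0$ of Gaussian curvature $\kappa$. The metric $e^{2u}g_0$ has curvature $K$ exactly when
\begin{equation}\label{main}
-\Delta_{g_0}u+\kappa=Ke^{2u}.
\end{equation}

The question of which functions $K$ occur has been studied for more than fifty years. Kazdan and Warner \cite{KW} showed that every smooth function on the plane is the curvature of some metric. Once the conformal structure is fixed there are obstructions: by Ahlfors \cite{Ahl} and Sattinger \cite{Sat}, \eqref{plane} has no solution if $K\le0$ and $K\le -c|z|^{-2}$ near infinity, with $c>0$. Ni \cite{Ni} found solutions for non-positive $K$ with faster power decay.

For positive $K$ the basic existence theorems are those of McOwen \cite{McO} and Aviles \cite{Avi}, where $K$ decays like a power. They were extended by Cheng--Lin \cite{ChL} and Chanillo--Kiessling \cite{CK}, and to surfaces of finite topological type by Hulin--Troyanov \cite{HT}. All these results need symmetry or some control of $K$ at infinity. To the best of our knowledge it has remained open whether \eqref{plane} is solvable for every positive $K$, even when $1\le K\le 2$. We show that it is.

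\begin{thm}\label{thm1}
Let $\Sigma$ be an open Riemann surface and let $K\in C^\infty(\Sigma)$ be positive outside a compact set. Then \eqref{main} has a solution $u\in C^\infty(\Sigma)$.
\end{thm}

The surface may have infinite genus and infinitely many ends. No completeness is asserted, and for $K\ge1$ it is excluded by the Bonnet--Myers theorem.

Theorem \ref{thm1} follows from an approximation result. A compact set $A\subset\Sigma$ is called \emph{Runge} if no component of $\Sigma\setminus A$ is relatively compact.

\begin{thm}\label{thm2}
Let $A\subset\Sigma$ be a compact Runge set and let $K\in C^\infty(\Sigma)$ be positive on $\Sigma\setminus A$. Then every smooth solution of \eqref{main} defined near $A$ can be approximated on $A$, uniformly with all derivatives, by smooth solutions on $\Sigma$.
\end{thm}

For linear elliptic equations this is the theorem of Lax \cite{Lax} and Malgrange \cite{Mal}. For constant $K$, approximation results follow from those for locally univalent functions, see Gunning--Narasimhan \cite{GN}, Pohl--Roth \cite{PR} and Forstneri\v c \cite{For}. That route needs a developing map, which a metric of variable curvature does not have.

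Theorem \ref{thm2} also allows $K$ to change sign infinitely often.

\begin{thm}\label{thm3}
Let $A_0,A_1,\dots\subset\Sigma$ be a locally finite family of disjoint compact sets, where $A_0$ is Runge and the others are smoothly embedded closed discs. If $K\in C^\infty(\Sigma)$ is positive outside $\bigcup_jA_j$, then \eqref{main} has a smooth solution $u$ on $\Sigma$. Given smooth solutions $u_j$ near $A_j$ and numbers $\ve_j>0$, one can require $|u-u_j|<\ve_j$ on $A_j$ for every $j$.
\end{thm}

The next statement shows that one cannot ask for finite total curvature, and that a disc cannot be replaced by a half-plane.

\begin{prop}\label{sharp}
Write $z=x+iy$.
\begin{itemize}
\item[i)] If $K=2+\tanh x$, every solution of \eqref{plane} has $\int_{\R^2}Ke^{2u}=\infty$.
\item[ii)] If $K\le-e^{2|z|^2}$ for $x>0$, then \eqref{plane} has no solution.
\end{itemize}
\end{prop}

Our starting point is an idea of Hyder, Mancini and Martinazzi \cite[Section 5]{HMM}. To solve a singular Liouville equation in $\R^n$, $n\ge3$, beyond its compactness threshold, they add to their fixed-point map a linear function whose slope depends on the unknown. This harmonic term does not affect the equation, but it excludes blow-up at the singular point, and a Pohozaev identity then controls the mass at infinity.

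In two dimensions their damping term $-|x|^2$ is not available. Instead we let infinitely many Fourier coefficients of the harmonic part depend on the unknown. They are chosen so that the Schwarzian $S=u_{zz}-u_z^2$ has a pole of bounded order at each end of an auxiliary surface. Two estimates then close on each other. The identity $S_{\bar z}=-\frac14K_ze^{2u}$, which is the local form of the Pohozaev identities, bounds $S$ linearly by the mass. Superharmonicity bounds the mass by the \emph{square root} of $\int|S|$ (Lemma \ref{mass}).

The use of the Schwarzian for constant $K$ is classical, see e.g.\ \cite{CW}, and the exponent $\frac12$ is familiar from Nevanlinna's work on functions with polynomial Schwarzian \cite{Nev}. The exhaustion in Section \ref{sec4} is the standard one of Oka theory, as in \cite{AFL}.

\subsection{Some open problems}

Our proof uses a local bound for $\nabla\log K$. We do not know whether \eqref{plane} is solvable for every smooth $K\ge0$. It is also natural to ask whether $(-\Delta)^mu=Ke^{2mu}$ is solvable on $\R^{2m}$, $m\ge2$, for every smooth positive $K$, however fast it grows. This would require a substitute for the Schwarzian.

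\paragraph{Notation} $D_r(z)$ is the disc of radius $r$ about $z$, and $C$ is a constant whose value may vary. For a function $f$ on a piece of the cylinder $\C/2\pi i\mathbb Z$ we put $\hat f_k(x)=\frac1{2\pi}\int_0^{2\pi}f(x+iy)e^{-iky}dy$. Given a positive integer $N$, the operators $|D|$, $\Pi$ and $J$ multiply $\hat f_k$ by $|k|$, $1_{k>N}$ and $k^{-1}1_{k>N}$ respectively. We write $a\lesssim b$ for $a\le C(\log N)^Cb$ with $C$ independent of $N$.

\section{The Schwarzian of a solution}

Let $u$ be a real $C^2$ function of $z=x+iy$ and set
$$w=u_z,\qquad \rho=-\Delta u,\qquad S=u_{zz}-w^2,\qquad q=w^2+\tfrac14\rho .$$
Since $w_{\bar z}=-\rho/4$, we have
\begin{equation}\label{ode}
S=-iw_y-q,\qquad w_x=S+w^2-\tfrac14\rho,\qquad (e^{-u})_{zz}=-Se^{-u}.
\end{equation}
If $\rho=Ke^{2u}$ with $K$ smooth and positive, then
\begin{equation}\label{dbar}
S_{\bar z}=-\tfrac14(\log K)_z\,\rho .
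\end{equation}

\begin{lem}\label{mass}
There is an absolute constant $C$ such that every superharmonic $u\in C^2(D_r)$ satisfies
$$\int_{D_{r/2}}\rho\le C\Big(1+\int_{D_r}|S|\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Both sides are scale invariant, so let $r=1$ and assume $S\in L^1$. Put $\lambda=(1+\int_{D_1}|S|)^{1/2}$ and $m=(\lambda^2+|w|^2)^{1/2}$. From $\partial_z\bar w=-\rho/4$ and $w_z=w^2+S$ we get
$$-\re\partial_z\frac{\bar w}{m}=\frac\rho4\Big(\frac1m-\frac{|w|^2}{2m^3}\Big)+\frac{|w|^4+\re(\bar w^2S)}{2m^3}\ge\frac{|w|^4}{2m^3}-\frac{|S|}{2\lambda}.$$
Note that $|\bar w/m|\le1$ and $|w|\le\lambda+3|w|^4/m^3$. Integration against a cut-off function therefore gives
$$\int_{D_{3/4}}|w|\le C\Big(1+\lambda+\frac1\lambda\int_{D_1}|S|\Big)\le C\lambda .$$
A second cut-off and $\rho\ge0$ give $\int_{D_{1/2}}\rho\le C\int_{D_{3/4}}|w|$.
\end{proof}

Where $K=1$, a solution continues as far as its Schwarzian does.

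\begin{lem}\label{ext}
Let $u^0$ (real) and $w^0$ (complex) be $C^1$ functions on the circle $\{x=x_0\}$ of the cylinder, with $u^0_y=-2\im w^0$. Suppose that $S$ is continuous on $\{x\ge x_0\}$, holomorphic inside, and equal to $-iw^0_y-(w^0)^2-\frac14e^{2u^0}$ on the circle. Then there is exactly one $u\in C^2(\{x\ge x_0\})$ with $-\Delta u=e^{2u}$, Schwarzian $S$, and $(u,u_z)=(u^0,w^0)$ on the circle. Uniqueness also holds on each strip $\{x_0\le x<x_1\}$.
\end{lem}

\begin{proof}
On the covering half-plane let $\Psi$ be the holomorphic $\C^2$-valued solution of $\Psi''=-S\Psi$ with
$$\Psi=(e^{-u^0/2},0),\qquad\Psi'=(-w^0e^{-u^0/2},\tfrac12e^{u^0/2})\qquad\text{at }z=x_0 .$$
It is $C^2$ up to the boundary and $\det(\Psi,\Psi')\equiv\frac12$. Hence $\psi=|\Psi|^2$ is positive, $\psi\psi_{z\bar z}-|\psi_z|^2=\frac14$ and $\psi_{zz}=-S\psi$. So $u=-\log\psi$ solves $-\Delta u=e^{2u}$ and has Schwarzian $S$.

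On the boundary line the pairs $(u,u_z)$ and $(u^0,w^0)$ both solve $u_y=-2\im w$, $w_y=i(S+w^2+\frac14e^{2u})$. They agree at $z=x_0$, hence on the whole line. On horizontal lines $(u,w)$ solves
\begin{equation}\label{hor}
u_x=2\re w,\qquad w_x=S+w^2-\tfrac14e^{2u}.
\end{equation}
Uniqueness for this system gives both the periodicity in $y$ and the uniqueness statements.
\end{proof}

\section{Extension along cylindrical ends}\label{sec3}

In this section $M$ is a connected Riemann surface consisting of a compact part and a finite, non-zero number of half-cylinders $\{x\ge-\eta\}$, $\eta>0$, on which $g_0=|dz|^2$. Conditions written in terms of $x$ and $y$ are imposed on each half-cylinder. Let $M_s=M\setminus\{x>s\}$. We assume the following.
\begin{itemize}
\item[(a)] $K\in C^\infty(M)$ is positive for $x\ge-\eta$ and equals $1$ for $x\ge L-1$, where $L\ge2$ is an integer.
\item[(b)] $u_*$ is a smooth solution of \eqref{main} on $M_\eta$.
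\item[(c)] Zero is not a Dirichlet eigenvalue of $\Delta+2Ke^{2u_*}$ on $M_0$.
\end{itemize}

\begin{prop}\label{ends}
For every large $N$ there is a smooth solution $u$ of \eqref{main} on $M$ with $|u-u_*|<N^{-1/2}$ on $M_0$.
\end{prop}

Set $h=1/N$ and $\delta=N^{-1/2}$. For $t\in[0,1]$ let $K_t=K$ on $M_0$ and $K_t=K^t$ for $x>0$. On $X=C^{1,1/2}(M_L)$ we define $T_tu=U$ by
\begin{equation}\label{T}
\begin{cases}
-\Delta U=K_te^{2u}-\kappa&\text{in }M_L,\\
\hat U_k(0)=\widehat{(u_*)}_k(0)&\text{for }|k|\le N,\\
k\,\widehat{(U_z)}_k(L)=\big(u_z^2+\frac14e^{2u}\big)^{\wedge}_k(L)&\text{for }k>N.
\end{cases}
\end{equation}
The last line ties the harmonic part of $U$ to $u$. By Lemma \ref{linear}, $T_t$ is well defined and sends bounded sets of $X$ to bounded sets of $C^{1,3/4}(M_L)$. Thus $(t,u)\mapsto T_tu$ is continuous and compact, and it is $C^1$ in $u$. We shall compute its degree in
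$$\mathcal O=\Big\{u\in X:\max_{M_{3h}}|u-u_*|<\delta\Big\}.$$

Let $u=T_tu$. Then $u$ is smooth for $0<x<L$, and $S$ is holomorphic for $L-1<x<L$. There $\hat S_k=k\hat w_k-\hat q_k$ is a multiple of $e^{kx}$, which vanishes for $k>N$ by \eqref{T}. So $S$ extends holomorphically to $\{x>L-1\}$, and Lemma \ref{ext} extends $u$ to a solution on all of $M$ with
\begin{equation}\label{pole}
\hat S_k(x)=0\qquad\text{for }k>N,\ x>L-1 .
\end{equation}
Values of $\rho$, $q$ and $\hat S_k$ at $x=0$ will mean limits from the right.

In the next three lemmas $N$ is large, $u=T_tu\in\overline{\mathcal O}$, and $v=u-u_*$. Constants do not depend on $N$, $t$ or $u$. We have $|v|\le\delta$ and $|\Delta v|\le C$ on $M_{3h}$, so the interior gradient estimate on discs of radius $h$ gives
\begin{equation}\label{rough}
|w|\le CN^{1/2},\qquad|q|\le CN\qquad\text{for }0\le x\le2h .
\end{equation}

\begin{lem}\label{outer}
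With $z=x+iy$ we have
\begin{align}
\int_{D_{h/2}(z)}\rho&\le Ce^{Nx/2}&&\text{for }x\ge0,\label{o1}\\
\int_{D_h(z)}|S|&\lesssim h\Big(1+\max_{\partial M_0}|w|\Big)e^{Nx}&&\text{for }x\ge2h,\label{o2}\\
|\Pi S(z)|&\lesssim N&&\text{for }0<x\le2h.\label{o3}
\end{align}
\end{lem}

\begin{proof}
Let $f=S_{\bar z}$ for $x>0$ and $f=0$ otherwise. By \eqref{dbar}, $|f|\le C\rho$, and $f=0$ for $x>L-1$. The coefficients of $S$ satisfy $(\partial_x-k)\hat S_k=2\hat f_k$. We integrate this from $x=0$ when $k\le N$, and from $x=\infty$ when $k>N$, using \eqref{pole}. The kernel
$$G(\zeta)=\frac{e^{N\zeta}}{\pi(1-e^{-\zeta})}$$
equals $\frac1\pi\sum_{k\le N}e^{k\zeta}$ for $\re\zeta>0$ and $-\frac1\pi\sum_{k>N}e^{k\zeta}$ for $\re\zeta<0$. Hence for $x>0$
\begin{equation}\label{rep}
S=H+G*f,\qquad\Pi S(z)=\int_{\{x'>x\}}G(z-z')f(z')\,dx'dy',
\end{equation}
where
$$H(z)=\sum_{k\le N}\hat S_k(0)e^{kz}=\frac12\int_0^{2\pi}\big[G'(z-iy')w(iy')-G(z-iy')q(iy')\big]dy'.$$
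Lemma \ref{kernel} i) and \eqref{rough} give $|H|\lesssim N(1+\max_{\partial M_0}|w|)e^{Nx}$ for $x\ge h$. Set
$$\mu=\max_{0\le x\le L}\ e^{-Nx/2}\int_{D_{h/2}(z)}\rho<\infty .$$
By \eqref{Gh} and Lemma \ref{kernel} iii),
\begin{equation}\label{o4}
\int_{D_h(z)}|S|\lesssim h\Big(1+\mu+\max_{\partial M_0}|w|\Big)e^{Nx}\qquad\text{for }x\ge2h .
\end{equation}
In view of \eqref{rough}, this integral is at most $(1+\mu)e^{Nx}$ for large $N$. Lemma \ref{mass} now yields
$$\int_{D_{h/2}(z)}\rho\le C(1+\mu)^{1/2}e^{Nx/2}$$
for $x\ge2h$. The same holds for $0\le x\le2h$, because $|\rho|\le C$ on $M_{3h}$. Thus $\mu\le C(1+\mu)^{1/2}$, so $\mu\le C$. This proves \eqref{o1} and \eqref{o2}.

For \eqref{o3} we split the integral in \eqref{rep} at $x'=3h$. The part $x'\le3h$ is $O(1)$, since $|f|\le C$ there. In the other part $|z-z'|\ge h$, and \eqref{Gh} and Lemma \ref{kernel} iii) apply.
\end{proof}

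\begin{lem}\label{inner}
We have $|v|\lesssim h$ on $M_{2h}$.
\end{lem}

\begin{proof}
Let $a=(\partial_x-|D|)v$. By Lemma \ref{poisson}, $|a|\le C$ for $0\le x\le2h$. For $k>0$ we have $\widehat{(v_z)}_k=k\hat v_k+\frac12\hat a_k$. So the relations $k\hat w_k=\hat S_k+\hat q_k$, $k>N$, are equivalent to
\begin{equation}\label{high}
\Pi v=J^2(\Pi S+q)-J\big(\partial_zu_*+\tfrac12a\big).
\end{equation}
By Lemma \ref{kernel} ii), \eqref{rough} and \eqref{o3}, we obtain $|\Pi v|\lesssim h$ for $0<x\le2h$. The modes $k<-N$ of $v$ add up to $\overline{\Pi v}$. For $|k|\le N$ we have $\hat v_k(0)=0$, so
$$\hat v_k(x)=\int_0^xe^{|k|(x-x')}\hat a_k(x')\,dx'.$$
By Lemma \ref{kernel} ii) these modes also add up to a function of size $\lesssim h$. Hence $|v|\lesssim h$ for $0\le x\le2h$.

On $M_0$ we have $\Delta v+2Ke^{2u_*}v=O(\delta^2)=O(h)$. Assumption (c) then gives $\max_{M_0}|v|\le C(h+\max_{\partial M_0}|v|)\lesssim h$.
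\end{proof}

\begin{lem}\label{improve}
We have $|v|\lesssim h$ on $M_{3h}$. In particular $u\notin\partial\mathcal O$.
\end{lem}

\begin{proof}
Lemma \ref{inner} and the gradient estimate give $|w|\lesssim1$ on $\partial M_0$. By \eqref{o2}, $\int_{D_h(z)}|S|\lesssim h$ whenever $\re z=2h$. Fix such a $z$, let $0<s\le h$, and let $Q\subset D_h(z)$ be the open square with vertices $z\pm s$ and $z\pm is$.

Put $\psi=e^{-u}-e^{-u_*}$. Its mixed second derivative along the sides of $Q$ is $\frac12(\psi_{xx}-\psi_{yy})=2\re\psi_{zz}$. By \eqref{ode}, $|\psi_{zz}|\le C(1+|S|)$ on $Q\subset M_{3h}$. Therefore
$$|\psi(z+s)-\psi(z+is)-\psi(z-is)+\psi(z-s)|\le C\int_Q(1+|S|)\lesssim h .$$
The last three vertices lie in $M_{2h}$, where $|\psi|\lesssim h$. Hence $|\psi(z+s)|\lesssim h$, and so $|v(z+s)|\lesssim h$. Finally, $C(\log N)^Ch<\delta$ for large $N$.
\end{proof}

\begin{lem}\label{bound}
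For fixed large $N$, the fixed points of the maps $T_t$, $0\le t\le1$, that lie in $\overline{\mathcal O}$ form a bounded subset of $X$.
\end{lem}

\begin{proof}
We use \cite[Theorem 3]{BM}. Suppose that $-\Delta u_j=V_je^{2u_j}$ in a bounded planar domain, with $0\le V_j\le C$ and $\int e^{2u_j}\le C$. Then a subsequence is either locally bounded, or tends to $-\infty$ locally uniformly off a finite set.

The strip $\{0<x<L+1\}$ is conformal to a planar annulus, and the hypotheses hold there by (a) and \eqref{o1}. The second alternative is impossible, since $|u-u_*|\le\delta$ on $M_{3h}$. So the fixed points are uniformly bounded on $M_{L+1/2}$, and interior estimates bound them in $X$.
\end{proof}

\begin{lem}\label{start}
For large $N$ the map $T_0$ has exactly one fixed point $u\in\mathcal O$, and $I-T_0'(u)$ is injective.
\end{lem}

\begin{proof}
\emph{Existence.} By (c) and the implicit function theorem, for real $\vp$ in a small closed ball of $H^3(\partial M_0)$ there is a solution $u=u_*+v$ of \eqref{main} on $M_0$ with $v|_{\partial M_0}=\vp$. It depends continuously on $\vp$, and $\|v\|_{H^{7/2}}\le C\|\vp\|_{H^3}$.

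On $\partial M_0$ the functions $w=u_z$ and $q=w^2+\frac14e^{2u}$ are bounded in $H^2$. The function $F$ of Lemma \ref{poisson} is bounded in $H^3$, by the equation and interior regularity. Hence $a=(\partial_x-|D|)v$ is bounded in $H^3(\partial M_0)$ by \eqref{aform}. Thus
$$\vp\mapsto2\re\big[J^2q-J(\partial_zu_*+\tfrac12a)\big]$$
has values bounded by $C$ in $H^4$ and by $Ch$ in $H^3$. For large $N$ it is a continuous compact map of the ball into itself. Schauder's theorem gives a fixed point, and $\|\vp\|_{H^3}\le Ch$.

For this $\vp$ we have $\hat\vp_k=0$ when $|k|\le N$. As in \eqref{high}, the function $\sigma=-iw_y-q$ has $\hat\sigma_k=0$ for $k>N$. Moreover $\sum|\hat\sigma_k|\le C\|\sigma\|_{H^1}\le C$. We apply Lemma \ref{ext} with $x_0=0$ and $S=\sum_{k\le N}\hat\sigma_ke^{kz}$. It extends $u$ to a $C^1$, piecewise $C^2$ function on $M$, which is a fixed point of $T_0$. Since $|S|\le C$ for $0\le x\le3h$, the system \eqref{hor} gives $|v|\le Ch$ there. So $u\in\mathcal O$.

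\emph{Uniqueness and injectivity.} Let $\phi=u-\tilde u$ for two fixed points in $\mathcal O$, or let $\phi\in\ker(I-T_0'(u))$ and put $\tilde u=u$. In both cases $-\Delta\phi=c\phi$ with $c\in L^\infty(M_L)$, $|c|\le C$ on $M_{3h}$, and $c=2Ke^{2u_*}+O(\delta)$ on $M_0$. Also $\hat\phi_k(0)=0$ for $|k|\le N$. By \eqref{dbar} or its linearization, the function
$$\phi_{zz}-(u_z+\tilde u_z)\phi_z=-i\partial_y\phi_z-(u_z+\tilde u_z)\phi_z-\tfrac14c\phi$$
is holomorphic for $0<x<L$. Its modes $k>N$ vanish at $x=L$, hence at $x=0$.

Let $\|\cdot\|$ be the norm of $L^2(\partial M_0)$, let $E=\|\nabla\phi\|$, and let $a=(\partial_x-|D|)\phi$. By (c) and the Cauchy--Schwarz inequality,
$$\max_{M_0}|\phi|\le C\max_{\partial M_0}|\phi|\le C\delta E .$$
Lemma \ref{poisson} gives $\|a\|\le C\delta E$. By \eqref{rough},
$$\|\Pi\phi_z\|\le h\big\|(u_z+\tilde u_z)\phi_z+\tfrac14c\phi\big\|\le C\delta E .$$
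On $\partial M_0$ we have $|D|\phi=2\re\Pi(\phi_z-\frac12a)$, $\phi_x=|D|\phi+a$ and $\|\phi_y\|=\||D|\phi\|$. Hence $E\le C\delta E$, so $E=0$ for large $N$. Then $\phi=0$ on $M_0$, and on $M_L$ by unique continuation.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{ends}.}
Fix a large $N$, and let $\mathcal B\subset X$ be an open ball containing the set of Lemma \ref{bound}. By Lemma \ref{improve}, the Leray--Schauder degree $\deg(I-T_t,\mathcal O\cap\mathcal B,0)$ is defined and independent of $t$. By Lemma \ref{start} it equals $\pm1$. So $T_1$ has a fixed point in $\mathcal O$. Its extension to $M$ solves \eqref{main}, and it is smooth because $K_1=K$ is. \hfill$\square$

\section{Proof of Theorem \ref{thm2}}\label{sec4}

The Dirichlet eigenvalues of $-\Delta+V$, with $V$ smooth, decrease strictly when a smooth connected domain is enlarged. Along a strictly increasing family of such domains, zero is therefore an eigenvalue at most countably often. We use this in both lemmas below.

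\begin{lem}\label{collar}
Let $B'\subset\operatorname{int}B$ be compact, smoothly bounded subsets of $\Sigma$ such that $B\setminus\operatorname{int}B'$ is a collar $\partial B'\times[0,1]$. Assume $K>0$ on $\Sigma\setminus B'$. Then every solution $u_*$ near $B'$ is a uniform limit on $B'$ of solutions near $B$.
\end{lem}

\begin{proof}
We may assume that $B'$ is connected. Add a thin collar to $B$ to obtain $B''$. Each component of $\operatorname{int}B''\setminus B'$ is conformal to a cylinder $\{0<x<L_j\}$, with $x\to0$ at $\partial B'$. Prolonging these cylinders to $\{x>0\}$ produces a surface $M$. We change $K$ away from $B$, keeping it positive, so that it equals $1$ for large $x$.

Next we replace $x$ by $x-s$, where $s>0$ is small and avoids a countable set. Then (a), (b) and (c) hold for some $\eta<s$ and some $L$. Passing to a background metric that equals $|dz|^2$ for $x\ge-\eta$ adds the same function to all solutions. The claim now follows from Proposition \ref{ends}.
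\end{proof}

\begin{lem}\label{arc}
Let $B,\Gamma\subset\Sigma$ be compact, with $\Gamma$ of measure zero. Then every solution near $B$ is a uniform limit on $B$ of solutions near $B\cup\Gamma$.
\end{lem}

\begin{proof}
Let $\tilde u\in C^\infty(\Sigma)$ agree with the given solution near $B$. Choose a smooth domain $W\Subset\Sigma$ containing $B\cup\Gamma$, on which zero is not a Dirichlet eigenvalue of $\Delta+2Ke^{2\tilde u}$. Then $\mathcal F(u)=-\Delta u+\kappa-Ke^{2u}$ is a local diffeomorphism at $\tilde u$ from $\tilde u+H^2\cap H^1_0(W)$ to $L^2(W)$.

If $U$ is a sufficiently thin neighbourhood of $\Gamma$, we can therefore solve $\mathcal F(u)=1_{W\setminus U}\,\mathcal F(\tilde u)$ with $u-\tilde u$ as small as we like in $H^2(W)\subset C^0(\overline W)$. The right-hand side vanishes near $B\cup\Gamma$, so $u$ is a smooth solution there.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2} (completed).}
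Let $u_0$ be a solution on an open set $U\supset A$. A compact Runge set is holomorphically convex. By \cite[Theorem 5.1.6]{Hor} there is a smooth, strictly subharmonic exhaustion function $\theta$ with $\theta<0$ on $A$ and $\theta>0$ outside $U$. After a small perturbation, $\theta$ is a Morse function with distinct critical values, and $0$ is a regular value. Choose regular values $0=c_0<c_1<\dots\to\infty$ with at most one critical value between consecutive ones, and let $B_j=\{\theta\le c_j\}$.

Since $\theta$ has no local maxima, its critical points have index $0$ or $1$. Morse theory provides a set $\Gamma_j$, which is empty, a point, or an arc with ends on $\partial B_j$, such that $B_j\cup\Gamma_j$ has arbitrarily small compact neighbourhoods $B'$ for which $(B',B_{j+1})$ is a pair as in Lemma \ref{collar}.

Let $\ve>0$. Applying Lemma \ref{arc} and then Lemma \ref{collar}, we obtain inductively solutions $u_{j+1}$ near $B_{j+1}$ with $|u_{j+1}-u_j|<2^{-j-1}\ve$ on $B_j$. They converge locally uniformly to a solution $u$ on $\Sigma$ with $|u-u_0|<\ve$ on $B_0$. Elliptic estimates show that $u$ is smooth. As $A\subset\operatorname{int}B_0$, they also give the approximation of derivatives on $A$. \hfill$\square$

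\section{Proofs of Theorems \ref{thm1} and \ref{thm3} and of Proposition \ref{sharp}}

\begin{lem}\label{local}
For any $K\in C^\infty(\Sigma)$, equation \eqref{main} has a solution near any compact set.
\end{lem}

\begin{proof}
On a smooth domain $W\Subset\Sigma$ containing the set, solve $\Delta f=\kappa$ with $f=0$ on $\partial W$. For small $\ve>0$ the implicit function theorem gives $v$ with $-\Delta v=\ve^2Ke^{2f}e^{2v}$ in $W$ and $v=0$ on $\partial W$. Take $u=f+v+\log\ve$.
\end{proof}

The \emph{hull} of a compact set is its union with the relatively compact components of its complement. It is compact and Runge.

\medskip\noindent\textbf{Proof of Theorem \ref{thm1}.}
Apply Lemma \ref{local} and Theorem \ref{thm2} to the hull of a compact set outside which $K>0$. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{thm3}.}
By Lemma \ref{local} it is enough to prove the second assertion. Given a compact set, add the finitely many $A_j$ that meet it and take the hull. In this way we obtain an exhaustion $A_0=B_0\subset B_1\subset\cdots$ by compact Runge sets such that each $A_j$ is either contained in $B_i$ or disjoint from it.

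Let $U_0=u_0$, and suppose that a solution $U_i$ is given near $B_i$. Let $B'$ be the union of $B_i$ with the discs $A_j\subset B_{i+1}\setminus B_i$, and extend $U_i$ by $u_j$ near these discs. Removing finitely many disjoint closed discs does not disconnect a domain, so $B'$ is Runge. We increase $K$ away from $B_{i+1}$ to make it positive on $\Sigma\setminus B'$. Theorem \ref{thm2} then gives a solution $U_{i+1}$ of the original equation near $B_{i+1}$ with
$$|U_{i+1}-U_i|<2^{-i-1}\min\{\ve_j:A_j\subset B_{i+1}\}\quad\text{on }B'.$$
The limit of the $U_i$ is the required solution. \hfill$\square$

\medskip\noindent\textbf{Proof of Proposition \ref{sharp}.}
Both arguments are standard.

i) Suppose that $\rho=Ke^{2u}$ is integrable. Then $K\in L^\infty$ and $e^{2u}\in L^1$, so $u$ is bounded above by \cite[Theorem 2]{BM}. The potential
$$v(z)=\frac1{2\pi}\int_{\R^2}\log\frac{1+|z'|}{|z-z'|}\,\rho(z')\,dx'dy'$$
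satisfies $v\ge-C\log(2+|z|)$. Hence the harmonic function $u-v$ is constant. Since $\rho\in L^1\cap L^\infty$, the gradient of $u$ is bounded, and $\int\rho\,u_x=0$ by the antisymmetry of the kernel. So $0=\int\rho_x=\int K_xe^{2u}>0$, a contradiction.

ii) If $u$ is a solution, then $U=u+|z|^2$ satisfies $\Delta U\ge e^{2U}$ for $x>0$. Ahlfors' lemma \cite{Ahl} on unit discs gives $e^U\le2$ for $x\ge1$. On this half-plane $u$ is subharmonic and $u\le\log2-|z|^2$. Thus $u$ lies below the Poisson integral of its boundary values, which is $-\infty$, a contradiction. \hfill$\square$

\appendix
\section{Appendix}

We keep the notation of Section \ref{sec3}.

\subsection{A linear boundary value problem}

\begin{lem}\label{linear}
Let $0<\alpha<1$. Let $F\in L^\infty(M_L)$ be real, let $p$ be a real trigonometric polynomial of degree at most $N$ on each component of $\partial M_0$, and let $b\in C^\alpha(\partial M_L;\C)$. There is exactly one real $U\in C^{1,\alpha}(M_L)$ with
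$$-\Delta U=F,\qquad\hat U_k(0)=\hat p_k\ \ (|k|\le N),\qquad\widehat{(U_z)}_k(L)=\hat b_k\ \ (k>N),$$
and it depends continuously on $(F,p,b)$.
\end{lem}

\begin{proof}
Subtracting the solution with zero Dirichlet data, we may assume $F=0$. Let $U$ be the harmonic extension of $\vp\in C^{1,\alpha}(\partial M_L)$, and let $a=(\partial_x-|D|)U$. Then $\hat a_k(x)=e^{-|k|x}\hat a_k(0)$, so the map $\vp\mapsto a|_{\partial M_L}$ is smoothing. The conditions for $k>N$ read $\hat\vp_k+\hat a_k(L)/(2k)=\hat b_k/k$. Together with their conjugates and the conditions for $|k|\le N$, they form an equation $(I+\mathcal K)\vp=p+2\re Jb$, where $\mathcal K$ is compact on $C^{1,\alpha}$. Here $Jb\in C^{1,\alpha}$, because $\Pi$ is bounded on $C^\alpha$.

It remains to prove injectivity. If $p=0$ and $b=0$, then $\hat U_k(x)=e^{-|k|x}\hat U_k(0)$ for $|k|>N$. Summing over the ends, we find
$$\int_{M_0}|\nabla U|^2=\int_{\partial M_0}UU_x=-2\pi\sum_{|k|>N}|k||\hat U_k(0)|^2\le0 .$$
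So $U$ is constant, and $\hat U_0(0)=0$ gives $U=0$.
\end{proof}

\subsection{Some kernel estimates}

Fix a smooth function $\chi(x)$ that equals $0$ for $x\le-\frac34\eta$ and $1$ for $x\ge-\frac12\eta$.

\begin{lem}\label{poisson}
Let $0\le s\le L$ and let $v$ be $C^1$ on $Z=\{-\eta\le x\le s\}$, with $\Delta v$ bounded. Put $F=\Delta(\chi v)$ and $a=(\partial_x-|D|)v$. Then for $0\le x\le s$
\begin{equation}\label{aform}
\hat a_k(x)=\int_{-\eta}^xe^{-|k|(x-x')}\hat F_k(x')\,dx',\qquad|a|\le C\sup_Z(|v|+|\Delta v|).
\end{equation}
\end{lem}

\begin{proof}
The formula follows from $\partial_x^2-k^2=(\partial_x+|k|)(\partial_x-|k|)$. For $r>0$ the multiplier $e^{-r|k|}$ is a convolution with a Poisson kernel, so $|a|\le C\sup|F|$. The term $\chi'v_x$ in $F$ is controlled by the interior gradient estimate.
\end{proof}

Let $|\zeta|$ denote the distance to $0$ on the cylinder. Since $|1-e^{-\zeta}|\ge c\min\{1,|\zeta|\}$, we have $|G(\zeta)|\le Ce^{N\re\zeta}(1+|\zeta|^{-1})$. Setting $G_h(\zeta)=e^{N\re\zeta}\big(1+(h+|\zeta|)^{-1}\big)$, we get
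\begin{equation}\label{Gh}
\int_{D_h(\zeta)}|G|\le Ch^2G_h(\zeta)\ \text{ for all }\zeta,\qquad|G(\zeta)|\le CG_h(\zeta)\ \text{ for }|\zeta|\ge h .
\end{equation}

\begin{lem}\label{kernel}
The following estimates hold.
\begin{itemize}
\item[i)] $\int_0^{2\pi}(|G|+h|G'|)(x+iy)\,dy\lesssim e^{Nx}$ for $x\ge h$.
\item[ii)] On $L^\infty$ of the circle, $J$ has norm $\lesssim h$. For $0\le s\le2h$ the multiplier $e^{s|k|}1_{|k|\le N}$ has norm $\lesssim1$.
\item[iii)] If $f$ is supported in $\{0\le x\le L\}$ and $\int_{D_{h/2}(z)}|f|\le\mu e^{Nx/2}$ for every $z$ in this strip, then $(G_h*|f|)(z)\lesssim N\mu e^{Nx}$ for all $z$.
\end{itemize}
\end{lem}

\begin{proof}
For $x\ne0$ we have $\int_0^{2\pi}|G(x+iy)|\,dy\le Ce^{Nx}\log(2+1/|x|)$, and $|G'|\le CN|G|$ for $x\ge h$. This gives i).

The kernel of $J$ is $-\pi\int_0^\infty G(-s+iy)\,ds$. Its $L^1$ norm is at most $C\int_0^\infty e^{-Ns}\log(2+1/s)\,ds\lesssim h$. Summation by parts writes the second multiplier in ii) as a combination of Dirichlet kernels of order at most $N$, whose coefficients have total absolute value at most $2e^2$. This gives ii).

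For iii), cover the strip by the discs $D_{h/2}(z_{jl})$, where $z_{jl}=\frac h2(j+il)$, $0\le j\le2NL$ and $0\le l\le4\pi N$. Then
$$(G_h*|f|)(z)\le C\mu e^{Nx}\sum_je^{-j/4}\sum_l\Big(1+\frac1{h+|z-z_{jl}|}\Big)\le C\mu e^{Nx}N\log N.\qedhere$$
\end{proof}

\end{document}
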